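# Optical control of superconducting qubits below the shot-noise limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical fibers can replace the coaxial control lines of a superconducting processor, but the photodiodes that terminate them heat the refrigerator. A recent demonstration of full optical control estimated this load as 0.752 mW per qubit at 4 K, mostly from the flux line. We show that, for a reference CZ gate, no link that processes the photocurrent linearly can cut the flux-line load by much more than a factor of two without raising the shot-noise error. We then analyze a receiver that evades this bound with one diode and one resistor. In the standard noise model, and with a fivefold larger mutual inductance, it lowers the flux-line load from 693 μW to 35 μW with no increase in the link-induced error, which stays below $1.6\times10^{-5}$. Any linear link needs at least ten times more heat to reach this error. The capacity of the 4 K stage rises from about 2,000 to 16,000 qubits, or to 38,000 with high-impedance microwave lines. For microwave gates on an ideal qubit, we also reduce the known $1/N$ error for $N$ photons to one that is exponentially small in $N$. All results are analytical and have not been tested experimentally.

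## I. Introduction

An error-corrected superconducting processor will need many thousands of qubits [1]. Each tunable qubit requires a microwave (XY) line and a flux (Z) line. When these lines are coaxial cables, their heat load limits a dilution refrigerator (DR) to roughly a thousand channels [2].

One response is to generate the signals inside the DR. A cryo-CMOS controller for both kinds of line dissipates about 4 mW per qubit [3], and a hybrid photonic/CMOS design has been modeled at 0.905 mW per channel [4]. Millikelvin superconducting logic dissipates far less, although the controller of Ref. [5] does not yet perform two-qubit gates. Another response is to send the signals on light and recover them with cold photodiodes (PDs) [6–9]. Li *et al.* [10] recently carried both XY and Z signals this way and measured fidelities of 99.915% and 99.676% for single-qubit and CZ gates. They estimated a load of 0.752 mW per qubit, which corresponds to 1,996 qubits on a 4 K stage.

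The load can be lowered by using less light and a higher impedance [6], but the relative shot noise then grows. Multani *et al.* [11] found an error of $(\pi/2)^2/N$ for an X gate driven by $N$ photons. Short optical pulses improve the signal-to-noise ratio by 20 dB in the phase quadrature, but by only 3 dB in amplitude [12]. Reference [11] suggested squeezed light or a saturating detector as remedies, without designing such a detector or calculating its noise. Optically driven Josephson arrays also regenerate a signal nonlinearly [13], at the cost of a junction array per line.

Here we extend the shot-noise limit to arbitrary gates and arbitrary linear receivers, and we give a way past it for each kind of line. For the Z line, we develop the saturation idea of Ref. [11] into a circuit and bound the error it causes in any gate, including pulse edges, diode noise and thermal noise. At equal error it dissipates 20 times less than the design of Ref. [10], and 10 times less than any linear link could. For the XY line, we show that coherent light and a linear detector already suffice for an exponentially small error. We improve the heat budget and link noise of Ref. [10] by calculation. We do not report higher measured fidelities.

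## II. Thermal-load considerations

We use the accounting of Ref. [10]. The 4 K stage provides 1.5 W, the wavelength is 1490 nm ($h\nu/e=0.832$ V), and the PD has a reverse bias of 1 V. The tabulated loads are 58 μW for XY and about 693 μW for Z. We reproduce them with unit quantum efficiency, 20 dB of attenuation after the PD, and a Z duty cycle $D=0.2$ (Appendix C). The Z line thus accounts for 92% of the heat.

To see how far this can be reduced, consider a gate produced by a control current $I(t)$, with Hamiltonian $H$ and ideal propagator $U_0(t)$. Its sensitivity to the current is

$$
G(t)=\hbar^{-1}U_0^\dagger(t)\,\frac{\partial H}{\partial I}\,U_0(t), \tag{1}
$$

which we set to zero outside the gate. For a Hermitian operator $X$, let $\|X\|^2$ denote its variance in the maximally mixed computational state. We write $\varepsilon$ for the Pauli error (process infidelity) added by the link.

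Call a link *linear* if coherent light falls on any number of PDs and the photocurrents then pass through a linear network. The network may contain attenuators, transformers, filters and even noiseless amplifiers. If a mean number $N$ of photoelectrons produces the mean waveform $\bar I(t)$, then to leading order in the noise

$$
\varepsilon\ \ge\ \frac1N\left\|\int \bar I(t)\,G(t)\,dt\right\|^2 . \tag{2}
$$

The proof is in Appendix A. No property of the network appears on the right-hand side.

We build a reference gate from the design values of Ref. [10]. A 200 μA pulse, coupled through $M=1.5$ pH, moves a 5.3 GHz transmon from its sweet spot to about 5.0 GHz. The pulse lasts $\tau=38$ ns, during which a resonant $|11\rangle$–$|20\rangle$ cycle gives a CZ gate [14]. The sensitivity $S=\tau I\,|d\omega/dI|$ of the qubit phase to the pulse amplitude is about 140, and Eq. (2) becomes $\varepsilon\ge 27S^2/(64N)$.

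Each photoelectron brings at least $h\nu$ into the DR. The total Z-line load is therefore $P_Z\ge DNh\nu/\tau$, and

$$
\varepsilon\,P_Z\ \ge\ \frac{27S^2}{64}\,\frac{Dh\nu}{\tau}=5.8\ \text{nW}. \tag{3}
$$

With a 1 V bias, the right-hand side becomes 12.8 nW. The design of Ref. [10] has $\varepsilon\ge1.7\times10^{-5}$ and is already within about a factor of two of Eq. (3). A larger gain for this waveform, with coherent light, requires a nonlinear receiver.

## III. Optical transmission and clamped receiver

The receiver is mounted at $T=4.2$ K. It consists of three elements joined at a node with voltage $V$ and total capacitance $C$:

1. A PD connects the node to a shared supply rail at $V_r=2$ V.
2. A forward-biased Schottky diode connects the node to ground and carries $I_d(V)=I_s(e^{V/V_0}-1)$.
3. A resistor $R$ connects the node to a superconducting flux line of impedance $Z_0=50\ \Omega\ll R$.

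The flux line has no attenuators and ends in a matched load on the cold plate, at $T_c=0.14$ K. For a photocurrent $I_p(t)$, the node obeys

$$
C\dot V=I_p-I_d(V)-V/R . \tag{4}
$$

Under illumination, the diode holds the node at a voltage $V_c\approx1$ V, and the line receives $I=V_c/R$. The diode's differential resistance is much smaller than $R$, so photocurrent fluctuations flow mainly to ground. The PD keeps a reverse bias of at least 1 V and never leaves its linear regime. Diode limiters are standard in electronics, and the use of a large series resistance to suppress shot noise is known from semiconductor lasers [15]. The question here is how much of this suppression survives in a gate only tens of nanoseconds long.

The main difficulty is the rising edge, because the diode does not conduct while the node is charging. We shorten this interval by dividing each optical pulse into three stages:

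- **Rise.** The photocurrent is $\kappa I$, with $\kappa>1+\beta$, until the mean voltage reaches $V_c$.
- **Plateau.** The photocurrent is $(1+\beta)I$, of which the diode carries $\beta I=I_d(V_c)$.
- **Fall.** The light is off, and the node discharges on the time scale $t_0=RC$.

A gate may contain $m$ such pulses with total plateau time $\tau$, so shaped envelopes are available by pulse-width modulation. Each rise lasts at most $rt_0$, where $r=1/(\kappa-1-\beta)$. Counting all optical and electrical power as heat at 4 K gives

$$
P_Z\le D\left(V_r+\frac{h\nu}{e}\right)I\left(1+\beta+\frac{m\kappa r t_0}{\tau}\right). \tag{5}
$$

We take $\beta=1/2$, $\kappa=10$, $t_0=1$ ns, $V_c=1$ V and $V_0=10$ mV. Cold GaAs Schottky diodes conduct by field emission [16,17]. For this process $V_0=(\hbar/2)\sqrt{N_d/(m^*\epsilon_s)}$, where $N_d$ is the doping, $m^*$ the effective mass and $\epsilon_s$ the permittivity. Our assumed value corresponds to $N_d\approx2.5\times10^{17}\ \text{cm}^{-3}$.

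## IV. Noise analysis

We include four independent noise sources: full shot noise in the PD, full shot noise in the diode, Johnson noise in $R$, and Johnson noise in the cold load. Define

$$
a=\frac{V_0}{V_c},\qquad b=\frac{a}{a+\beta},\qquad G_{\max}=\max_t\|G(t)\|.
$$

We assume that every plateau lasts at least $t_0b\ln(1/b)$, which is 0.08 ns for our parameters.

Our main result is that, for any gate and to leading order in the noise,

$$
\varepsilon\ \le\ eI\left[F_s\,\tau\,G_{\max}^2+F_{\rm th}\int\|G(t)\|^2dt\right], \tag{6}
$$

where

$$
F_s=(1+2\beta)b^2+\frac{mt_0}{\tau}\left[\frac{\kappa+\beta}{3}(r+2b)^3+\frac23(1+2\beta)b+2\beta a\right], \tag{7}
$$

$$
F_{\rm th}=\frac{2k_BT}{eV_c}+\frac{2k_BT_c}{eZ_0I}. \tag{8}
$$

Appendix B gives the derivation and its range of validity.

The quantities $F_s$ and $F_{\rm th}$ are noise levels relative to the shot noise of the delivered current. A bare PD has $F_s=1$. For a single 38 ns pulse, Eq. (7) gives $F_s=2.1\times10^{-3}$, a suppression by a factor of 480. The resistor adds $7.2\times10^{-4}$. At the currents of interest, the largest remaining term comes from the cold load.

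The clamp also rejects slow changes of the optical power. Differentiating the steady state of Eq. (4) shows that a fractional change $\delta$ in photocurrent changes the plateau current by a fraction of at most $(1+\beta)b\,\delta=0.03\,\delta$. This applies to laser drift and to the polarization dependence that Ref. [10] identified as a source of instability.

The same property restricts amplitude calibration by light. Varying $\beta$ between 1/4 and 1 tunes the amplitude by about $\pm0.7\%$. Larger corrections require trimming $R$, modulating the pulse widths, or adding a weak linear PD at the output. A linear PD that supplies a charge $fI\tau$ adds at most $f$ to $F_s$.

## V. Quantum-gate errors

### A. Two-qubit gate

For the reference CZ gate, Eq. (6) reduces to (Appendix A)

$$
\varepsilon\le\frac{eS^2}{I\tau}\left(\frac{11}{16}F_s+0.49F_{\rm th}\right). \tag{9}
$$

The sensitivity $S$ depends on the current only through the flux $MI$. We can therefore lower $I$ and raise $M$ without changing the gate. Table I lists three choices.

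**TABLE I.** Z-line load, link-induced CZ error and capacity of the 4 K stage. The linear limit is Eq. (3) at the same $P_Z$. The last two columns use the XY line of Ref. [10] (58 μW) and the 10 kΩ line proposed in Ref. [6] (4.1 μW).

| Z link | $I$ (μA) | $M$ (pH) | $P_Z$ (μW) | Error $\varepsilon$ | Linear limit | Qubits, 50 Ω XY | Qubits, 10 kΩ XY |
|---|---|---|---|---|---|---|---|
| Ref. [10] | 200 | 1.5 | 693 | $\ge1.7\times10^{-5}$ | – | 1,996 | 2,150 |
| Clamped | 200 | 1.5 | 174 | $\le1.3\times10^{-6}$ | $3.3\times10^{-5}$ | 6,400 | 8,400 |
| Clamped | 40 | 7.5 | 34.7 | $\le1.6\times10^{-5}$ | $1.6\times10^{-4}$ | 16,000 | 38,000 |
| Clamped | 20 | 15 | 17.4 | $\le5.7\times10^{-5}$ | $3.3\times10^{-4}$ | 19,000 | 69,000 |

With the qubit chip unchanged, the receiver lowers the heat fourfold and the link error more than tenfold. With $M=7.5$ pH, it lowers the heat twentyfold with no increase in error.

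The comparison with the linear limit is conservative. That limit counts only optical energy and shot noise, whereas our entries include bias power and thermal noise. The result also tolerates a poorer diode: doubling $V_0$ to 20 mV raises the bound at 40 μA only to $2.1\times10^{-5}$.

### B. Single-qubit gates

In a wideband XY link, each photoelectron acts on the qubit once, as a small kick. A rotation by an angle $\theta\in(0,\pi]$ then has

$$
\varepsilon\ge\frac{\theta^2}{4N} \tag{10}
$$

to leading order, whatever pulse shape or composite sequence is imposed on the light (Appendix D). For $\theta=\pi$ this is the limit of Ref. [11]. Composite pulses do not help because their segments contain different photons and fluctuate independently.

The situation changes if every segment is made from the same photons. Let one short flash produce $n$ photoelectrons, with $n$ Poisson distributed around $N$. A filter turns this impulse into a resonant pulse. Delay lines then deliver $L$ copies of it with chosen phases, each rotating the qubit by $\pi n/(2N)$. Shot noise has now become a common amplitude error, which composite pulses can cancel [18,19].

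For a two-level qubit and an instantaneous flash, Appendix D shows that for every $L=4k$ with $k$ odd, there are phases for which an $x$ rotation by $\theta$ has

$$
\varepsilon\le 4\cdot2^{-k/2}+2e^{-N/10}. \tag{11}
$$

This bound involves no small-noise expansion. Choosing $k\ge N/3$ gives $\varepsilon\le6e^{-N/10}$. No photoelectron is produced with probability $e^{-N}$, so every gate driven only by the photocurrent has $\varepsilon\ge e^{-N}\sin^2(\theta/2)$. Equation (11) is therefore optimal up to the constant in the exponent.

A real flash has a spread $\sigma$ of arrival times, which adds $\sin^2(\theta/2)(\omega\sigma)^2/N$ at leading order. For $\sigma=2$ ps and a 5 GHz qubit, this term is about 600 times smaller than Eq. (10) for an X gate. These statements concern photon statistics only. They omit leakage, decoherence during the longer sequence, and the signal power lost in the network, so we have not used them in Table I.

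## VI. Discussion and conclusion

We have shown that the heat load of a linear optical flux line is tied to its gate error by photon statistics, and that a clamped receiver removes this constraint. For the reference gate, the product of heat and error falls 6 to 27 times below the limit for all linear links. Equations (2) and (6) also apply to couplers and to other gates. A waveform with smaller sensitivity would lower both bounds.

Several conditions remain to be tested. The 40 μA design needs $R=25$ kΩ and $C=40$ fF, which calls for an integrated receiver. Its larger mutual inductance needs about 14 dB more filtering at the qubit frequency to keep relaxation through the line unchanged. Our model omits flicker noise and drift of the diode and resistor. Keeping their contribution below $10^{-5}$ requires $V_c/R$ to be stable to about 35 parts per million between calibrations, the same stability that a linear link demands of its laser.

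As in Table I of Ref. [10], our capacities count the active load at 4 K for one XY line and one pulsed Z line per qubit. Adding two fibers at 5.6 μW each [7] reduces 38,000 to 30,000. The colder stages impose separate limits. At 40 μA each Z termination dissipates 16 nW, so a 200 μW cold plate accommodates 12,500 of them. The cables and XY attenuators below 4 K are not improved by this work and may set a lower limit.

Finally, the link errors in Table I are far below the measured CZ error of $3.2\times10^{-3}$, which Ref. [10] attributes mainly to decoherence. The immediate benefit is therefore in heat. Because the link error stays near $10^{-5}$, this benefit would persist as qubit coherence improves.

## Data availability

No experimental or simulated data were generated. All calculated values follow from the formulas and parameters in the text.

## Appendix A: Gate error and the limit of linear links

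### 1. Error functional

Let $\Pi$ project onto the $d$-dimensional computational space. The variance

$$
\|X\|^2=\frac{\operatorname{tr}(\Pi X^2)}{d}-\left[\frac{\operatorname{tr}(\Pi X)}{d}\right]^2
$$

comes from a positive semidefinite inner product $\langle\cdot,\cdot\rangle$ on Hermitian operators. It therefore obeys the triangle and Cauchy–Schwarz inequalities.

To first order, a current fluctuation changes the gate to $U_0e^{-i\Lambda}$, with $\Lambda=\int\delta I(t)G(t)\,dt$. Expanding the process infidelity gives

$$
\varepsilon=1-\mathbb E\left|\frac{\operatorname{tr}(\Pi e^{-i\Lambda})}{d}\right|^2=\mathbb E\|\Lambda\|^2 \tag{A1}
$$

to leading order. This expression includes leakage, and independent noise sources add in it.

### 2. Linear links

Let PD $j$ produce photoelectrons as a Poisson process $n_j(s)$ of rate $\lambda_j(s)$. Let $h_j(t,s)$ be the current at the qubit due to one photoelectron at time $s$, and put $K_j(s)=\int h_j(t,s)G(t)\,dt$. Then

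$$
\Lambda=\sum_j\int K_j(s)\,[dn_j(s)-\lambda_j(s)\,ds].
$$

Poisson increments are independent and have variance $\lambda_j\,ds$, so

$$
\varepsilon=\sum_j\int\lambda_j\|K_j\|^2ds. \tag{A2}
$$

By linearity, $\sum_j\int\lambda_jK_j\,ds=\int\bar IG\,dt$. Since $\sum_j\int\lambda_j\,ds=N$, the triangle and Cauchy–Schwarz inequalities give

$$
\left\|\int\bar IG\,dt\right\|^2\le\left(\sum_j\int\lambda_j\|K_j\|\,ds\right)^2\le N\varepsilon .
$$

This is Eq. (2). Additional independent noise can only increase $\varepsilon$.

### 3. Reference gate

We use the transmon spectrum of Ref. [10] with an assumed anharmonicity of $-0.2$ GHz:

$$
\frac{\omega}{2\pi}=\left(5.5\sqrt{\cos\xi}-0.2\right)\text{GHz},\qquad \xi=\frac{\pi MI}{\Phi_0}=0.456 .
$$

It gives $S=2\pi\tau\,(5.5\ \text{GHz})\sqrt{\cos\xi}\;(\xi\tan\xi)/2=139$, which we round to 140.

Write $\omega'=d\omega/dI$, and let $\hat n$ be the excitation number of the pulsed transmon. Then $G=\omega'U_0^\dagger\hat nU_0$. On the plateau, $|11\rangle$ and $|20\rangle$ are coupled at a rate $g=\pi/\tau$. The other computational states acquire only phases, and the coupling is off during the edges.

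In the coupled subspace, $\hat n=3/2-\sigma_z/2$, and $\sigma_z$ averages to zero over the full cycle. On computational states, therefore,

$$
\int\bar IG\,dt=I\omega'\tau\,\operatorname{diag}(0,0,1,3/2).
$$

Its variance is $S^2(13/16-25/64)=27S^2/64$. The edges add a multiple of $\operatorname{diag}(0,0,1,1)$ with the same sign, which only increases the variance. This proves Eq. (3).

For the upper bound, let $q=\sin^2gt$ be the population transferred to $|20\rangle$. Then

$$
\frac{\|G\|^2}{\omega'^2}=\frac{2+3q}{4}-\left(\frac{2+q}{4}\right)^2=\frac{4+8q-q^2}{16}.
$$

The maximum is $11/16$, and the plateau average is $61/128=0.477$.

During the edges $q=0$. The slope $|\omega'|$ falls at least in proportion to the current, because $\sin\xi/(\xi\sqrt{\cos\xi})$ increases with $\xi$ over this range. The rise lasts at most $rt_0$, and the fall is at least as fast as $e^{-t/t_0}$. The edges thus add at most $\omega'^2(r+1/2)t_0/4<0.005\,\omega'^2\tau$. Hence $\int\|G\|^2dt\le0.49\,\omega'^2\tau$, and Eq. (9) follows from Eq. (6).

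## Appendix B: Noise of the clamped receiver

### 1. Response to fluctuations

Let $\delta I_p$, $\delta I_d$ and $i_J$ be the noise currents of the PD, diode and resistor. They are independent and white, with two-sided spectral densities $eI_p(t)$, $eI_d(t)$ and $2k_BT/R$. We neglect the noise of the reverse saturation current, since $I_s/I\approx\beta e^{-1/a}$.

Linearizing Eq. (4) about the mean trajectory $\bar V(t)$ gives

$$
C\,\delta\dot V=\delta I_p-\delta I_d-i_J-\frac{1+\gamma(t)}{R}\,\delta V,\qquad \gamma=R\,I_d'(\bar V)\ge0 .
$$

The output fluctuation is $\delta I=\delta V/R+i_J$. Solving for $\delta V$ and exchanging the order of integration, we find

$$
\Lambda=\int\left[K\,(\delta I_p-\delta I_d)+(G-K)\,i_J\right]ds,
$$

where

$$
K(s)=\int_s^\infty\frac{dt}{t_0}\,G(t)\exp\left[-\int_s^t\frac{1+\gamma(t')}{t_0}\,dt'\right]. \tag{B1}
$$

By Eq. (A1), the receiver contributes the error

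$$
e\int(I_p+I_d)\|K\|^2ds+\frac{2k_BT}{R}\int\|G-K\|^2ds. \tag{B2}
$$

### 2. Thermal noise

The kernel satisfies $-t_0\dot K+(1+\gamma)K=G$ and vanishes as $s\to\pm\infty$. Taking the inner product with $K$ and integrating gives

$$
\int\langle G,K\rangle\,ds=\int(1+\gamma)\|K\|^2ds\ge\int\|K\|^2ds .
$$

Expanding the square then shows that $\int\|G-K\|^2ds\le\int\|G\|^2ds$. This yields the first term of Eq. (8).

The cold load emits a wave with current spectral density $k_BT_c/(2Z_0)$. The wave passes the qubit at most twice, because it reflects once at the receiver and is then absorbed by the load. The density at the qubit is therefore at most four times larger, namely $2k_BT_c/Z_0$. By Parseval's theorem, the resulting error is at most $(2k_BT_c/Z_0)\int\|G\|^2dt$. This yields the second term of Eq. (8).

### 3. Shot noise

We now measure time in units of $t_0$ and define

$$
v=\frac{\bar V}{V_c},\qquad p=\frac{I_p}{I},\qquad j(v)=\frac{I_d}{I}=\beta\,\frac{e^{v/a}-1}{e^{1/a}-1}.
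$$

Then $\dot v=p-j-v$ and $\gamma=j'(v)$. Throughout the pulse train, $0\le v\le1$ and $0\le j\le\beta$.

Let $\chi(s)$ be the expression (B1) with $G$ replaced by 1. It is the fraction of an extra charge placed on the node at time $s$ that leaves through $R$. It satisfies

$$
\|K\|\le G_{\max}\chi,\qquad 0\le\chi\le1,\qquad -\dot\chi=1-(1+\gamma)\chi .
$$

The first term of Eq. (B2) is thus at most $eIt_0G_{\max}^2\int(p+j)\chi^2ds$. We bound this integral in each stage of a pulse.

*Plateau.* Here $p+j=1+2\beta$ and $1+\gamma\ge1+\beta/a=1/b$. At a time $u$ before the end of the plateau, the equation for $\chi$ and the bound $\chi\le1$ give

$$
\chi\le b+(1-b)e^{-u/b}. \tag{B3}
$$

For a plateau of length $\ell$, it follows that

$$
\int_0^\ell\chi^2du\le b^2\ell+\frac b2(1-b)(1+3b)\le b^2\ell+\frac{2b}{3}.
$$

The contribution is at most $(1+2\beta)(b^2\ell+2b/3)$.

*Rise.* Here $\dot v\ge\kappa-1-\beta$, so the stage lasts at most $r$. Since $\ell\ge b\ln(1/b)$, Eq. (B3) gives $\chi\le2b$ at the start of the plateau. Since $-\dot\chi\le1$, we have $\chi\le2b+u$ at a time $u$ earlier. The contribution is at most

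$$
(\kappa+\beta)\int_0^r(2b+u)^2du\le\frac{\kappa+\beta}{3}(r+2b)^3 .
$$

*Fall.* Here $p=0$, $\chi\le1$ and $|\dot v|\ge v$. The contribution is at most

$$
\int_0^1\frac{j(v)}{v}\,dv=\frac{\beta}{e^{1/a}-1}\sum_{i\ge1}\frac{a^{-i}}{i\cdot i!}\le\frac{2\beta}{e^{1/a}-1}\sum_{i\ge1}\frac{a^{-i}}{(i+1)!}\le2\beta a .
$$

None of these estimates requires the node to discharge fully between pulses. Summing over $m$ pulses, whose plateau lengths total $\tau/t_0$, gives Eq. (7) and completes the derivation of Eq. (6).

### 4. Range of validity

The linearization is the leading term of the standard system-size expansion [20]. It becomes exact as $CV_c/e\to\infty$ with the dimensionless circuit parameters fixed. In practice it requires $\operatorname{Var}V\ll V_0^2$.

For $C=40$ fF, the plateau has

$$
\frac{\operatorname{Var}V}{V_0^2}\approx\frac{1+2\beta}{2\beta}\,\frac{e}{CV_0}=8\times10^{-4}.
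$$

The ratio is largest briefly near the end of the rise. There it is bounded by the accumulated shot noise, $(\kappa+\beta)\,r\,eV_c/(CV_0^2)\approx0.05$. The classical form of Johnson noise is appropriate because the gate responds mainly at frequencies far below $k_BT_c/h=2.9$ GHz.

## Appendix C: Thermal-load calculations

With 20 dB of attenuation, a $-66$ dBm XY signal requires a photocurrent of 31.7 μA. Its load is $31.7\ \mu\text{A}\times1.832\ \text{V}=58\ \mu$W. Raising the impedance from 50 Ω to 10 kΩ divides this by $\sqrt{200}$ and gives 4.1 μW.

A 200 μA flux pulse behind the same attenuation requires 2 mA, and 0.2 mW leaves the 4 K stage as signal. Its load is

$$
0.2\,(2\ \text{mA}\times1.832\ \text{V}-0.2\ \text{mW})=693\ \mu\text{W}.
$$

The sum of the two loads agrees with Ref. [10] to 0.2%. We inferred the attenuation, efficiency and duty cycle from this agreement. The flux pulse contains $N=4.74\times10^8$ photoelectrons, so Eq. (2) gives $\varepsilon\ge8269/N=1.74\times10^{-5}$.

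For the clamped receiver, $b=0.0196$ and $r=0.1176$. With $m=1$, Eq. (5) gives $P_Z\le(0.868\ \text{V})\,I$, and Eq. (7) gives

$$
F_s=7.69\times10^{-4}+\frac{0.0135+0.0261+0.0100}{38}=2.08\times10^{-3}.
$$

At $I=40$ μA, we have $F_{\rm th}=7.24\times10^{-4}+1.206\times10^{-2}$ and $I\tau/e=9.49\times10^6$. Equation (9) then gives $\varepsilon\le1.59\times10^{-5}$. The other rows of Table I follow by changing $I$. Each capacity is 1.5 W divided by the sum of the XY and Z loads.

## Appendix D: Shot noise in microwave gates

### 1. Wideband links

In the rotating frame, each photoelectron rotates the qubit by a small angle $\alpha$ about an equatorial axis set by its arrival time. Its kernel in Eq. (A2) has norm $\alpha/2$, so $\varepsilon=N\alpha^2/4$. The net rotation cannot exceed the sum of the kicks, so $N\alpha\ge\theta$. These two relations give Eq. (10).

### 2. Single-flash links

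We use Theorem 1 of Low and Chuang [19]. Consider a product of an even number $L$ of rotations by a common angle $\vartheta$ about equatorial axes, written as $u_0+i(u_x\sigma_x+u_y\sigma_y+u_z\sigma_z)$. The axes can be chosen to realize given real functions $u_0(\vartheta)$ and $u_x(\vartheta)$ if the following conditions hold:

- $u_0$ is a cosine polynomial and $u_x$ is a sine polynomial, each of degree at most $L/2$.
- $u_0(0)=1$.
- $u_0^2+u_x^2\le1$ for all $\vartheta$.

For odd $k$, let $B$ be binomial with $k$ trials and success probability $(1+\sin\vartheta)/2$. Define

$$
w(\vartheta)=\Pr(B>k/2)-\Pr(B<k/2).
$$

This is an odd polynomial of degree $k$ in $\sin\vartheta$, and $|w|\le1$. With $c=\cos(\theta/2)$, choose

$$
u_0=1-(1-c)w^2,\qquad u_x=-w\sin(\theta/2).
$$

These functions have degrees at most $2k$ and the required parities. They also satisfy $u_0(0)=1$ and

$$
u_0^2+u_x^2=1-(1-c)^2w^2(1-w^2)\le1 .
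$$

They are therefore realized by $L=4k$ pulses.

The normalized trace overlap with the target $e^{-i\theta\sigma_x/2}$ is $O=cu_0-u_x\sin(\theta/2)$. Substitution gives

$$
1-O=(1-c)(1-w)(1-cw).
$$

For $\sin\vartheta\ge0$ we have $0\le w\le1$, and the binomial Chernoff bound gives $1-w\le2|\cos\vartheta|^k$. The error at fixed $\vartheta$ is then

$$
1-O^2\le2(1-O)\le2(1-w)\le4|\cos\vartheta|^k .
$$

Now set $\vartheta=\pi n/(2N)$. If $|n-N|\le N/2$, then $\sin\vartheta>0$ and $|\cos\vartheta|\le2^{-1/2}$. By the Poisson Chernoff bounds, the remaining values of $n$ have total probability at most $e^{-0.108N}+e^{-0.153N}\le2e^{-N/10}$. Bounding the error by 1 for those values proves Eq. (11).

For a flash of finite length, every copy has the complex amplitude $\sum_ie^{i\omega t_i}$, where the $t_i$ are the arrival times. For $\omega\sigma\ll1$ and large $N$, its phase fluctuates by $\delta\phi$ with variance $(\omega\sigma)^2/N$. This turns the axis of the whole gate and changes the overlap to $\cos^2(\theta/2)+\sin^2(\theta/2)\cos\delta\phi$. The added error is $\sin^2(\theta/2)(\omega\sigma)^2/N$ at leading order.
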